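\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lm}{lm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Small Matrices Suffice\\
{\Large A Near-Quadratic Lower Bound for Matrix Identities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A noncommutative polynomial can be tested for zero by evaluating it on random matrices.
How large these must be depends on how hard it is to compute a polynomial identity of the $d\times d$ matrices.
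Bogdanov and Wee conjectured that an algebraic branching program for such an identity has size exponential in $d$, but the known lower bound for general programs is linear.
We prove a lower bound of $\Omega(d^2/\log^2 d)$ in characteristic zero.
Thus matrices of size $O(\sqrt{s}\log s)$ detect every nonzero program with $s$ vertices.
This follows from a theorem on linear matrices: if the noncommutative rank is $r$ and the commutative rank is $r-k$, then the former is attained on matrices of size $O((k+\sqrt r)\log r)$.
For $k=O(\sqrt r)$, this closes the gap between the lower bound $\sqrt r$ and the linear upper bound of Derksen and Makam, up to the logarithm.
The proof combines a Brzozowski derivative for linear matrices with an uncertainty principle that holds at prime matrix sizes.
\end{abstract}

\section{Introduction}

In 2005, Bogdanov and Wee~\cite{BW} proposed to test a noncommutative polynomial for zero by substituting random matrices for its variables.
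The test rests on the Amitsur--Levitzki theorem~\cite{AL}, by which a nonzero polynomial that vanishes on all $d\times d$ matrices has degree at least $2d$.
An algebraic branching program with $s$ vertices computes a polynomial of degree less than $s$, so matrices of size about $s/2$ suffice for it.

This argument uses nothing about the program except its degree.
The identity of Amitsur and Levitzki needs a program of exponential size, and Bogdanov and Wee conjectured that all identities of the $d\times d$ matrices do.
Strong bounds are known for sparse polynomials~\cite{AJMR} and for homogeneous circuits of constant depth~\cite{LS}.
For general branching programs, we know of no published lower bound beyond the linear one.

The same question arises for a matrix $A$ whose entries are affine forms.
Substituting $d\times d$ matrices for the variables gives the \emph{blow-up} of $A$, whose rank, divided by $d$, is eventually the noncommutative rank of $A$.
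Hrube\v{s} and Wigderson~\cite{HW} asked how large $d$ has to be.
For $n\times n$ matrices, Derksen and Makam~\cite{DM1} showed that $n-1$ is sufficient and that $\lfloor\sqrt{n+1}\rfloor$ can be necessary.

\medskip
Our main result, Theorem~\ref{thm:main}, says that in characteristic zero every $d$ above $O((k+\sqrt r)\log r)$ is sufficient.
Here $r$ is the noncommutative rank and $r-k$ the commutative rank.
The examples of Derksen and Makam have $k=O(\sqrt r)$, so in this range the bound is optimal up to the logarithm.
A branching program yields a matrix with $k\le1$, which gives the lower bound $\Omega(d^2/\log^2d)$ for matrix identities.

The proof follows a singular blow-up down to smaller sizes.
Lowering the size by one lets us take a derivative, in the sense of Brzozowski~\cite{Brz}, of the equations that a kernel vector satisfies.
This confines the kernel to a smaller submatrix, and a counting argument shows that it can happen only $O(\sqrt r)$ times.
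The difficulty is that the new equations may have coefficients that depend on the substituted matrices, as in the Cayley--Hamilton theorem.
We rule this out when the size is a prime, which is where the logarithm comes from.

These results fall short of the exponential conjecture, which remains open.
They also give no square-root bound for linear matrices with large $k$.

Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:generic} proves two facts about generic matrices, which Section~\ref{sec:deriv} uses to construct the derivative.
Section~\ref{sec:bound} contains the counting argument and the main results.
We compare them with earlier work in Section~\ref{sec:discussion} and list open questions in Section~\ref{sec:further}.
Three routine proofs are deferred to Appendix~\ref{app:proofs}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $F$ is a field of characteristic zero and $x_1,\dots,x_m$ are noncommuting variables, with $m\ge1$.
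We write $M_d(L)$ for the ring of $d\times d$ matrices over a field $L$.
A tuple $G=(G_1,\dots,G_m)$ of $d\times d$ matrices is \emph{generic} if its $md^2$ entries are algebraically independent over $F$.

\subsection{Pencils}

We treat a linear matrix as a tuple of linear maps.

\begin{definition}
A \emph{pencil} $A$ on $U$ is a tuple of linear maps $A_0,\dots,A_m\colon U\to W$ between finite-dimensional $F$-vector spaces.
For a field $L\supseteq F$ and $X\in M_d(L)^m$, put
\[
A(X)=A_0\otimes I+\sum_{i=1}^mA_i\otimes X_i\;\colon\; U\otimes L^d\to W\otimes L^d .
\]
Let $G$ be generic of size $d$.
We write $\rk_dA=\frac1d\rank A(G)$.
The pencil is \emph{regular at $d$} if $A(G)$ is injective, and \emph{singular at $d$} otherwise.
Its \emph{nullity} is $\nu(A)=\dim\ker A_0$.
\end{definition}

Since minors are polynomials, $\rank A(X)\le\rank A(G)$ for every $X$ of size $d$.
The \emph{commutative rank} of $A$ is $\rk_1A$, and the \emph{noncommutative rank} is $\max_d\rk_dA$.
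The latter equals the rank over the free skew field~\cite{IQS}, although we do not need this.
None of these numbers changes when $F$ is extended.

For example, the pencil
\[
\begin{pmatrix}x_1&-1&0\\ x_2&0&-1\\ 0&-x_2&x_1\end{pmatrix}
\]
expresses the equations $z_1=x_1z_0$, $z_2=x_2z_0$ and $x_1z_2=x_2z_1$.
Its kernel at $X$ is therefore isomorphic to that of $X_1X_2-X_2X_1$.
It has nullity $1$, is singular at $1$ and is regular at $2$.

\subsection{Restrictions and quotients}

Our induction passes to smaller pencils in two ways.

\begin{definition}
Let $A$ be a pencil on $U$, and let $T\subseteq U$ be a subspace.
We write $AT=A_0T+\dots+A_mT$, and call
\[
\chi_A(T)=\dim AT-\dim T
\]
the \emph{surplus} of $T$.
The pencil is \emph{expansive} if every subspace has nonnegative surplus.
The \emph{restriction} $A|T$ consists of the induced maps $T\to W$, and the \emph{quotient} $A/T$ of the induced maps $U/T\to W/AT$.
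\end{definition}

Expansiveness is the linear analogue of Hall's marriage condition~\cite{FR}.
It clearly passes to restrictions.
The other properties that we need are collected below.

\begin{lemma}\label{lem:basic}
Let $A$ be a pencil on $U$, and let $T\subseteq S\subseteq U$ be subspaces.
\begin{enumerate}
\item[(i)] If $\nu(A)=0$, then $A$ is regular at every size. If $A$ is regular at some size, then it is expansive.
\item[(ii)] If $A$ is singular at $d$, then so is $A|T$ or $A/T$.
\item[(iii)] $\nu(A|T)\le\nu(A)$ and $\nu(A/T)\le\nu(A)+\chi_A(T)$.
\item[(iv)] $\chi_{A/T}(S/T)=\chi_A(S)-\chi_A(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

\subsection{Branching programs}

An \emph{algebraic branching program}~\cite{Nisan} is a directed acyclic graph with a source and a sink, whose edges are labelled by affine forms in the $x_i$.
It computes the sum, over all paths from source to sink, of the ordered product of the labels.
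Its \emph{size} is its number of vertices; we do not require it to be layered or homogeneous.
An \emph{identity} of $M_d(F)$ is a nonzero noncommutative polynomial that vanishes on $M_d(F)^m$.

It costs nothing to allow cycles as well.

\begin{definition}
A \emph{realisation of size $s$} of a noncommutative power series $f$ is an expression $f=aB^{-1}b$, where $B$ is an $s\times s$ pencil with $B_0$ invertible, $a$ is a row vector and $b$ is a column vector over $F$.
Whenever $B(X)$ is invertible, we put $f(X)=(a\otimes I)B(X)^{-1}(b\otimes I)$.
\end{definition}

A branching program of size $s$ has a realisation of size $s$, with $B=I-M$ for its labelled adjacency matrix $M$.
In that case $B(X)$ is always invertible and $f(X)$ is the usual value of the polynomial.
A weighted automaton with $s$ states gives a realisation in the same way.

\section{Generic matrices}\label{sec:generic}

From here until the end of Section~\ref{sec:depth}, we assume that $F$ is algebraically closed.
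We now choose coordinates for generic matrices in which ranks can be estimated from leading terms.

Fix $d\ge1$ and a primitive $d$-th root of unity $\omega$.
Let $P$ be the cyclic shift and $Q$ the diagonal matrix of the powers of $\omega$, so that $QP=\omega PQ$.
For $\alpha=(a,b)$ in $\Gamma=(\ZZ/d\ZZ)^2$, put $w_\alpha=P^aQ^b$.
These matrices form a basis of $M_d(F)$, and $\tr w_\alpha=0$ for $\alpha\neq0$.
Moreover, $w_\alpha w_\beta$ is a nonzero scalar multiple of $w_{\alpha+\beta}$, and
\[
w_\alpha w_\beta=\omega^{\pair\alpha\beta}w_\beta w_\alpha,
\qquad\text{where }\pair{(a,b)}{(a',b')}=ba'-ab'.
\]

Let $L$ be the field of rational functions over $F$ in commuting indeterminates $y_{i,\alpha}$, for $1\le i\le m$ and $\alpha\in\Gamma$.
Our generic tuple is
\[
G_i=\sum_{\alpha\in\Gamma}y_{i,\alpha}w_\alpha .
\]
For $\beta\in\Gamma$, let $\tau_\beta$ be the $F$-automorphism of $L$ that multiplies each $y_{i,\alpha}$ by $\omega^{\pair\beta\alpha}$.
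Let $L_\alpha$ consist of those $f\in L$ with $\tau_\beta f=\omega^{\pair\beta\alpha}f$ for all $\beta$.
Then $L_0$ is a field, $L_\alpha=L_0\,y_{1,\alpha}$ and $L_\alpha L_\beta\subseteq L_{\alpha+\beta}$.

\begin{definition}
We write $D=\bigoplus_{\alpha\in\Gamma}L_\alpha w_\alpha\subseteq M_d(L)$.
\end{definition}

This is an $L_0$-algebra that contains every $G_i$.
Its basis $(y_{1,\alpha}w_\alpha)_\alpha$ over $L_0$ is also a basis of $M_d(L)$ over $L$.
Hence elements of $D^m$ that are independent over $L_0$ remain independent over $L$.

\subsection{Leading terms}

Order the Laurent monomials in the $y_{i,\alpha}$ lexicographically.
The leading monomial $\lm f$ and the leading coefficient extend multiplicatively from nonzero polynomials to $L\setminus\{0\}$.
Let $\OO$ be the ring consisting of $0$ and all $f$ with $\lm f\le1$.
The \emph{reduction} $\bar f$ of $f\in\OO$ is its leading coefficient if $\lm f=1$, and $0$ otherwise.
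Reduction is a ring homomorphism $\OO\to F$, so it cannot increase the rank of a matrix.
The automorphisms $\tau_\beta$ preserve $\OO$ and do not change reductions.
Consequently, $\bar f=0$ whenever $f\in\OO\cap L_\alpha$ with $\alpha\ne0$.

Let $N=\bigoplus_{\alpha\in\Gamma}N_\alpha$ be a finite-dimensional graded $F$-vector space.
We call a vector of $N\otimes L$ \emph{pure} if it lies in $\bigoplus_\alpha N_\alpha\otimes L_{\alpha+\gamma}$ for some $\gamma\in\Gamma$.
For instance, if $M_d(F)$ is graded by giving $w_\alpha$ degree $\alpha$, then the elements of $D$ are pure.

\begin{lemma}\label{lem:reduce}
An $L$-subspace of $N\otimes L$ that is spanned by pure vectors has a basis in $N\otimes\OO$ whose reductions are linearly independent and each lie in a single $N_\alpha$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

A first consequence is the regularity lemma of Ivanyos, Qiao and Subrahmanyam~\cite{IQS}, in the following form.

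\begin{lemma}\label{lem:regular}
The ring $D$ is a division ring.
If $A$ is a pencil on $U$, then $\dim_L\ker A(G)=d\,\kappa_d(A)$, where $\kappa_d(A)$ is the dimension of the right $D$-vector space $\{\xi\in U\otimes D:A(G)\xi=0\}$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:proofs}.
\end{proof}

In particular, a pencil that is singular at $d$ has a kernel of dimension at least $d$ at \emph{every} tuple of size $d$.

\subsection{Independent rows}

The next lemma says that the independence of up to $d$ elements of $D^m$ is visible in a single row.
For $m=1$, it amounts to the existence of Gabor frames in general position~\cite{LPW,Mal}.

\begin{lemma}\label{lem:rows}
Let $\zeta_1,\dots,\zeta_e\in D^m$ be independent over $L_0$, with $e\le d$, and write $\zeta_l=(\zeta_{l,1},\dots,\zeta_{l,m})$.
There are row vectors $v_1,\dots,v_m\in F^d$ such that the $e$ rows $\sum_iv_i\zeta_{l,i}$ are independent over $L$.
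\end{lemma}
\begin{proof}
The conclusion depends only on the $L$-span of the $\zeta_l$, which has dimension $e$.
Apply Lemma~\ref{lem:reduce} to this span, with $N=M_d(F)^m$.
The reduced basis vectors have the form $(f_{l,1}w_{\alpha_l},\dots,f_{l,m}w_{\alpha_l})$ with $f_{l,i}\in F$.
Regard the entries of $v=(v_1,\dots,v_m)$ as indeterminates.
It suffices to show that the rows
\[
\rho_l(v)=\Bigl(\sum_if_{l,i}v_i\Bigr)w_{\alpha_l}
\]
are independent over $F(v)$.
Indeed, they are then independent for some $v$ over $F$, and a minor with nonzero reduction is nonzero.

Suppose that they are dependent, and keep only a minimal dependent subfamily, of size $g+1\le d$.
Its relations form a line over $F(v)$.
By Cramer's rule, this line contains a nonzero vector of forms of degree $g$.
Dividing by their greatest common divisor gives a relation $\sum_l\lambda_l(v)\rho_l(v)=0$ whose coefficients are coprime forms of a common degree $\delta\le g<d$.
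A relation with coprime polynomial coefficients is unique up to a factor in $F$.

For $\beta\in\Gamma$, write $vw_\beta=(v_1w_\beta,\dots,v_mw_\beta)$.
We have $\rho_l(vw_\beta)=\omega^{\pair\beta{\alpha_l}}\rho_l(v)w_\beta$.
Hence the polynomials $\omega^{\pair\beta{\alpha_l}}\lambda_l(vw_\beta)$ are again the coprime coefficients of a relation.
By uniqueness, $\lambda_l(vw_\beta)$ is a scalar multiple of $\lambda_l(v)$.
Applying this to $P$ and to $Q$, we find
\[
\lambda_l(vPQ)=\lambda_l(vQP)=\omega^\delta\lambda_l(vPQ).
\]
Some $\lambda_l$ is nonzero, so $d$ divides $\delta$, and thus $\delta=0$.
The $\lambda_l$ are therefore constants, which contradicts the independence of the reduced basis.
\end{proof}

\subsection{An uncertainty principle}

At prime sizes, an operator with few terms must have large rank.
We use Chebotar\"ev's theorem (see~\cite{Tao}): if $p$ is prime and $\omega$ is a primitive $p$-th root of unity in characteristic zero, then every square submatrix of $(\omega^{ab})_{a,b\in\ZZ/p\ZZ}$ is invertible.
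So if a nonzero function on $\ZZ/p\ZZ$ has at most $g\le p$ nonzero values, its Fourier transform has at least $p-g+1$ nonzero values.

\begin{lemma}\label{lem:uncertainty}
Let $d=p$ be prime, and let $a_1,b_1,\dots,a_g,b_g\in D$ with $g\le p$.
If the tensor $\Phi=\sum_la_l\otimes b_l\in M_p(L)\otimes_LM_p(L)$ is nonzero, then the operator $z\mapsto\sum_la_lzb_l$ on $M_p(L)$ has rank at least $(p-g+1)^2$.
\end{lemma}
\begin{proof}
Grade $N=M_p(F)\otimes M_p(F)$ by giving $w_\alpha\otimes w_\beta$ degree $\alpha+\beta$.
Then $\Phi$ is pure.
By Lemma~\ref{lem:reduce}, a nonzero multiple of $\Phi$ reduces to a nonzero tensor
\[
\bar\Phi=\sum_{\alpha\in\Gamma}\varphi(\alpha)\;w_\alpha\otimes w_\alpha^{-1}w_\gamma
\]
for some $\gamma\in\Gamma$.
The $p^2\times p^2$ matrix of coefficients of $\Phi$ has rank at most $g$, and hence so does that of $\bar\Phi$.
The latter has at most one nonzero entry in each row and column.
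Thus $\varphi$ has at most $g$ nonzero values.

The operator defined by $\bar\Phi$ sends $w_\beta$ to $\hat\varphi(\beta)\,w_\beta w_\gamma$, where
\[
\hat\varphi(a',b')=\sum_b\omega^{ba'}\sum_a\varphi(a,b)\,\omega^{-ab'} .
\]
Choose $b_0$ such that $\varphi(\cdot,b_0)\ne0$.
For at least $p-g+1$ values of $b'$, the inner sum is nonzero at $b=b_0$.
For each such $b'$, the inner sum is a nonzero function of $b$ with at most $g$ nonzero values, so $\hat\varphi(a',b')\ne0$ for at least $p-g+1$ values of $a'$.
The reduced operator therefore has rank at least $(p-g+1)^2$, and so does the original one.
\end{proof}

\section{Derivatives}\label{sec:deriv}

We now compare a pencil at two consecutive sizes.
Let $G$, $L$ and $D$ belong to size $d$.
Given row vectors $v_1,\dots,v_m\in F^d$, consider the tuple $G^v$ of size $d+1$ defined by
\[
G^v_i=\begin{pmatrix}G_i&0\\ v_i&0\end{pmatrix}.
\]
For a polynomial $f=c+\sum_ix_i\,\partial_if$, the lower left block of $f(G^v)$ is $\sum_iv_i(\partial_if)(G)$.
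So if $f$ vanishes at size $d+1$, then its Brzozowski derivatives $\partial_if$ vanish at size $d$.
The aim of this section is a counterpart of this fact for pencils.

\subsection{Lowering the size}

Singularity passes to the next smaller size as long as the nullity is small.

\begin{lemma}\label{lem:descent}
Let $A$ be a pencil that is singular at $d+1$, and let $\pi\colon W\to W/A_0U$ be the projection.
For every $v$, the map
\[
\partial_v\colon\ker A(G)\to(W/A_0U)\otimes L,\qquad z\mapsto\sum_{i=1}^m(\pi A_i\otimes v_i)z
\]
has a kernel of dimension at least $d+1-\nu(A)$.
In particular, if $\nu(A)\le d$, then $A$ is singular at $d$.
\end{lemma}
\begin{proof}
For $z\in U\otimes L^d$ and $z'\in U\otimes L$, we have
\[
A(G^v)(z,z')=\Bigl(A(G)z,\ \sum_i(A_i\otimes v_i)z+A_0z'\Bigr).
\]
Hence $\dim\ker A(G^v)=\dim\ker\partial_v+\nu(A)$.
By Lemma~\ref{lem:regular} at size $d+1$, the left-hand side is at least $d+1$.
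\end{proof}

\subsection{Constant coefficients}

Together with Lemma~\ref{lem:rows}, a bound on the rank of $\partial_v$ yields linear relations with coefficients in $L_0$.
To obtain a smaller pencil, we need relations over $F$.
We first name the subspace that they will constrain.

\begin{definition}
Let $\kappa_d(A)=1$, and let $\xi\in U\otimes D$ be nonzero with $A(G)\xi=0$.
Write $\xi=\sum_{s=1}^tu_s\otimes\xi_s$, where both the $u_s\in U$ and the $\xi_s\in D$ are independent over $F$.
After right multiplication by $\xi_1^{-1}$, we may assume that $\xi_1=I$.
We then call $\xi$ a \emph{normalised solution}, the $\xi_s$ its \emph{coordinates}, and the span of the $u_s$ its \emph{support}.
\end{definition}

In this situation, $y\mapsto\xi y$ is an isomorphism from $L^d$ to $\ker A(G)$.
The restriction of $A$ to the support is still singular at $d$.

The following lemma shows that a short relation between coordinates cannot have a nonconstant coefficient unless the pencil is large.
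The reason is that differentiating such a coefficient produces a trace, and a trace is expensive to express through matrix products.

\begin{lemma}\label{lem:constant}
Let $d=p$ be prime, let $\dim U\le p^2/4$ and $\kappa_p(A)=1$, and let $E\subseteq D$ be the $F$-span of the coordinates of a normalised solution $\xi$.
Any family of at most $p/2$ elements of $E^m$ that is independent over $F$ is independent over $L_0$.
\end{lemma}
\begin{proof}
Otherwise, a minimal dependent subfamily gives a relation
\begin{equation}\label{eq:relation}
\zeta_0+\sum_{l=1}^gc_l\zeta_l=0
\end{equation}
with $g<p/2$ and $c_l\in L_0$, where $\zeta_1,\dots,\zeta_g$ are independent over $L_0$ and some $c_l$ is not in $F$.
As the characteristic is zero, we can fix $j$ such that $\partial c_l/\partial y_{j,\alpha}\ne0$ for some $l$ and $\alpha$.

For $H=\sum_\alpha h_\alpha w_\alpha\in M_p(L)$, let $\nabla_H=\sum_\alpha h_\alpha\,\partial/\partial y_{j,\alpha}$, acting entrywise on matrices.
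Then $\nabla_HG_j=H$, and $\nabla_HG_i=0$ for $i\ne j$.
Since $h_\alpha=\frac1p\tr(w_\alpha^{-1}H)$, we have
\[
\nabla_Hc_l=\tr(C_lH),\qquad\text{where}\quad C_l=\frac1p\sum_\alpha\frac{\partial c_l}{\partial y_{j,\alpha}}\,w_\alpha^{-1}.
\]
Here $\partial c_l/\partial y_{j,\alpha}\in L_{-\alpha}$, so $C_l\in D$.
By the choice of $j$, some $C_l$ is nonzero.
As $\zeta_1,\dots,\zeta_g$ are independent over $L$, the tensor $\sum_lC_l\otimes\zeta_l$ is nonzero.
Fix $i$ such that $\sum_lC_l\otimes\zeta_{l,i}\ne0$.

We next compute the derivative of $\xi$.
Let $U'$ be the span of $u_2,\dots,u_t$.
Because $\xi_1=I$, the map $A(G)$ is injective on $U'\otimes L^p$; choose a left inverse $J$ of this restriction.
For the same reason, the columns of $\nabla_H\xi$ lie in $U'\otimes L^p$.
Differentiating $A(G)\xi=0$ therefore gives
\[
\nabla_H\xi=-J(A_j\otimes H)\xi=-\sum_{s=1}^tJ(A_ju_s\otimes I)\,H\,\xi_s .
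\]
So the derivative of every element of $E$ has the form $\sum_sM_sH\xi_s$, with matrices $M_s$ that do not depend on $H$.

Now apply $\nabla_H$ to the $i$-th component of~\eqref{eq:relation}.
We obtain $M_1,\dots,M_t\in M_p(L)$ such that
\[
\sum_{l=1}^g\tr(C_lH)\,\zeta_{l,i}=\sum_{s=1}^tM_sH\xi_s\qquad\text{for all }H\in M_p(L).
\]
For column vectors $a,b,c\in L^p$, put $H=ab^{\mathsf T}$ and multiply on the left by $c^{\mathsf T}$.
This gives
\[
b^{\mathsf T}\sum_lC_l\,(ac^{\mathsf T})\,\zeta_{l,i}=b^{\mathsf T}\sum_s(c^{\mathsf T}M_sa)\,\xi_s .
\]
Since $b$ is arbitrary, it can be removed.
The matrices $ac^{\mathsf T}$ span $M_p(L)$, so the image of $z\mapsto\sum_lC_lz\zeta_{l,i}$ lies in the $L$-span of $\xi_1,\dots,\xi_t$.
Its rank is thus at most $t\le p^2/4$.
By Lemma~\ref{lem:uncertainty}, its rank is at least $(p-g+1)^2>p^2/4$, a contradiction.
\end{proof}

\subsection{Shrinking the support}

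We can now take the derivative of a pencil.
Note that the lemma bounds the \emph{image} of the support; the larger its surplus, the smaller the support itself must be.

\begin{lemma}\label{lem:shrink}
Let $p$ be prime, and let $A$ be a pencil on $U$ with $\dim U\le p^2/4$ and $\nu(A)\le p/2$.
Suppose that $A$ is singular at $p+1$ and that $\kappa_p(A)=1$.
Then the support $T$ of a normalised solution at size $p$ satisfies $\dim AT<\dim U$.
\end{lemma}
\begin{proof}
Write $k=\nu(A)$, which is positive by Lemma~\ref{lem:basic}(i).
Let $\pi$ be as in Lemma~\ref{lem:descent}, and let $\theta_1,\dots,\theta_e$ be a basis of the dual of $\pi(AT)$.
Define $\zeta_1,\dots,\zeta_e\in E^m$ by
\[
\zeta_{l,i}=\sum_s\theta_l(\pi A_iu_s)\,\xi_s .
\]
These are independent over $F$, because the $\xi_s$ are independent and the vectors $\pi A_iu_s$ with $i\ge1$ span $\pi(AT)$.

For $y\in L^p$, the $l$-th coordinate of $\partial_v(\xi y)$ is $\bigl(\sum_iv_i\zeta_{l,i}\bigr)y$.
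By Lemma~\ref{lem:descent}, the rows $\sum_iv_i\zeta_{l,i}$ therefore have rank at most $p-(p+1-k)=k-1$, for every $v$.

Suppose that $e\ge k$.
Then $\zeta_1,\dots,\zeta_k$ are independent over $L_0$ by Lemma~\ref{lem:constant}, and Lemma~\ref{lem:rows} provides a $v$ for which the rank is at least $k$.
This is impossible, so $e\le k-1$.
We conclude that $\dim AT\le\dim A_0U+e\le(\dim U-k)+(k-1)$.
\end{proof}

\section{Bounding the blow-up}\label{sec:bound}

It remains to count how often Lemma~\ref{lem:shrink} can be applied.

\subsection{Depth}\label{sec:depth}

Fix an integer $r\ge1$, and let $p_1<p_2<\cdots$ be the primes greater than $2\sqrt r$.
They are odd, so $p_i\ge2i+1$.
All pencils in this subsection are on spaces of dimension at most $r$, which is less than $p_i^2/4$.

\begin{definition}
Let $\sigma\ge0$ be an integer.
A pencil $A$ is \emph{$\sigma$-deep} if it is singular at $p_i+1$ for some index $i\ge\nu(A)+\sigma$.
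A subspace $T$ is $\sigma$-deep if $A|T$ is.
\end{definition}

Depth counts the primes that are available for taking derivatives, after one has been set aside for each unit of nullity.
Those are spent when the kernel is too large for Lemma~\ref{lem:shrink} to apply.

\begin{lemma}\label{lem:step}
Let $A$ be a $\sigma$-deep pencil on $U$, with $\sigma\ge1$.
There is a $(\sigma-1)$-deep subspace $T\subseteq U$ with $\dim AT<\dim U$.
\end{lemma}
\begin{proof}
We use induction on $\dim U$.
Let $A$ be singular at $p_i+1$, where $i\ge k+\sigma$ and $k=\nu(A)$.
Since $k\ge1$, we have $i\ge2$.
Also $k\le p_i/2$ and $k\le p_{i-1}+1\le p_i$.
By Lemma~\ref{lem:descent}, $A$ is singular at $p_i$.
By repeated use of the same lemma, every restriction of $A$ that is singular at $p_i$ is singular at $p_{i-1}+1$.
We distinguish two cases.
\begin{itemize}
\item Suppose that $\kappa_{p_i}(A)=1$.
The support $T$ from Lemma~\ref{lem:shrink} satisfies $\dim AT<\dim U$, and $A|T$ is singular at $p_i$, hence at $p_{i-1}+1$.
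Since $i-1\ge\nu(A|T)+\sigma-1$, the subspace $T$ is $(\sigma-1)$-deep.
\item Suppose that $\kappa_{p_i}(A)\ge2$.
Choose a hyperplane $U'\subset U$ that does not contain $\ker A_0$, so that $\nu(A|U')=k-1$.
At size $p_i$, the kernel has dimension at least $2p_i$, so it meets $U'\otimes L^{p_i}$ nontrivially.
Thus $A|U'$ is singular at $p_i$, hence at $p_{i-1}+1$.
Since $i-1\ge(k-1)+\sigma$, it is still $\sigma$-deep, and the induction hypothesis applies to it. \qedhere
\end{itemize}
\end{proof}

Iterating this lemma produces a descending chain of subspaces.
If the surplus grows along the chain, then the steps become longer and longer.
If it fails to grow, then the pencil splits into two parts that are both almost as deep as the whole.
Either way, the dimension is at least quadratic in the depth.

\begin{lemma}\label{lem:quadratic}
If $A$ is an expansive, $\sigma$-deep pencil on $U$, then $\dim U\ge\sigma^2/18$.
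\end{lemma}
\begin{proof}
We use induction on $n=\dim U$.
A singular pencil has $n\ge1$, which settles the case $\sigma\le4$.
Otherwise, let $t=\lfloor\sigma/5\rfloor\ge1$, and write $\chi$ for $\chi_A$.

We construct $U\supseteq T_0\supseteq\dots\supseteq T_t$ such that $T_j$ is minimal, under inclusion, among $(\sigma-j)$-deep subspaces.
Let $T_0$ be any minimal $\sigma$-deep subspace.
Given $T_j$, apply Lemma~\ref{lem:step} to $A|T_j$, and choose a minimal $T_{j+1}$ inside the resulting subspace.
Then $\dim AT_{j+1}<\dim T_j$, that is,
\begin{equation}\label{eq:drop}
\dim T_j-\dim T_{j+1}\ge\chi(T_{j+1})+1\ge1 .
\end{equation}
All $T_j$ are nonzero.
We again distinguish two cases.
\begin{itemize}
\item Suppose that $\chi(T_j)\ge j$ for all $j\le t$.
By~\eqref{eq:drop} and the induction hypothesis for $A|T_t$,
\[
n\ge\sum_{j=1}^t(j+1)+\dim T_t\ge\frac{t(t+3)}2+\frac{(\sigma-t)^2}{18}
=\frac{\sigma^2+t(10t+27-2\sigma)}{18}.
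\]
This is at least $\sigma^2/18$, since $\sigma\le5t+4$.

\item Otherwise, as $\chi(T_0)\ge0$, there is a $j<t$ with $\chi(T_{j+1})\le j\le\chi(T_j)$.
Among the subspaces $T$ with $T_{j+1}\subseteq T\subsetneq T_j$, choose one of least surplus.
Then $\chi(T)\le j\le\chi(T_j)$, so $\chi(S)\ge\chi(T)$ whenever $T\subseteq S\subseteq T_j$.
By Lemma~\ref{lem:basic}(iv), the quotient $A'=(A|T_j)/T$ is expansive.

Let $A|T_j$ be singular at $p_i+1$, with $i\ge\nu(A|T_j)+\sigma-j$.
If $A|T$ were singular at this size, then $T$ would be $(\sigma-j)$-deep, contrary to the minimality of $T_j$.
So $A'$ is singular at $p_i+1$, by Lemma~\ref{lem:basic}(ii).
By Lemma~\ref{lem:basic}(iii) we have $\nu(A')\le\nu(A|T_j)+j$, and thus $A'$ is $(\sigma-2j)$-deep.

Both $T_j/T$ and $T_{j+1}$ have dimension less than $n$.
Moreover, $\sigma-2j\ge3\sigma/5$ and $\sigma-j-1\ge4\sigma/5$.
The induction hypothesis for $A'$ and for $A|T_{j+1}$ now gives
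\[
n\ge\dim(T_j/T)+\dim T_{j+1}\ge\Bigl(\frac9{25}+\frac{16}{25}\Bigr)\frac{\sigma^2}{18}=\frac{\sigma^2}{18}.\qedhere
\]
\end{itemize}
\end{proof}

\subsection{Noncommutative rank}

We return to an arbitrary field $F$ of characteristic zero.

\begin{theorem}\label{thm:main}
Let $A$ be a pencil of noncommutative rank $r\ge1$ and commutative rank $r-k$, and put $K=k+8\sqrt r$.
Then $\rk_dA=r$ for every $d\ge2K\ln K$.
\end{theorem}
\begin{proof}
We may assume that $F$ is algebraically closed.
A translation $x_i\mapsto x_i+a_i$ with $a_i\in F$ changes none of the ranks $\rk_dA$, so we may also assume that $\rank A_0=r-k$.

Write $A$ as a matrix, and choose $r-k$ columns that are independent in $A_0$.
Take a size at which $A$ has rank $r$, and view $A(G)$ as a matrix over the corresponding division ring $D$.
The chosen columns are independent over $D$ by Lemma~\ref{lem:basic}(i), so they extend to $r$ independent columns.
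These form a pencil $A'$ on a space of dimension $r$, with $\nu(A')\le k$.
It is regular at this size, and hence expansive.
It suffices to show that $A'$ is regular at $d$.

Let $\sigma=\lfloor\sqrt{18r}\rfloor+1$ and $i=k+\sigma$.
By Lemma~\ref{lem:quadratic}, $A'$ is not $\sigma$-deep, so it is regular at $p_i+1$.
Since $\nu(A')\le p_i$, Lemma~\ref{lem:descent} shows that it is regular at all larger sizes as well.

There are at most $2\sqrt r$ primes below $p_1$.
The position of $p_i$ in the sequence of all primes is therefore at most $k+\sqrt{18r}+1+2\sqrt r\le K$.
For $h\ge6$, the $h$-th prime is less than $h(\ln h+\ln\ln h)$~\cite{RS}.
Taking $h=\lfloor K\rfloor\ge8$ gives $p_i<2K\ln K\le d$.
\end{proof}

The square root cannot be improved.
For each $d\ge3$, Derksen and Makam~\cite[Section~4]{DM1} construct a square pencil of size and noncommutative rank $r=d^2-1$ that is singular at all sizes below $d$.
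Its constant term contains an identity submatrix of size $d^2-d-1$, so $k\le d$.
Among pencils with $k\le\sqrt{r+1}$, the worst-case size at which the noncommutative rank is attained is thus $\Omega(\sqrt r)$ along this family, and $O(\sqrt r\log r)$ by the theorem.

\subsection{Matrix identities}

A realisation gives a pencil whose two ranks differ by at most one.

\begin{theorem}\label{thm:series}
Let $f$ be a nonzero series with a realisation of size $s$, and put $K=1+8\sqrt{s+1}$.
For every $d\ge2K\ln K$, there is an $X\in M_d(F)^m$ such that $f(X)$ is defined and invertible.
\end{theorem}
\begin{proof}
Let $f=aB^{-1}b$, and consider the pencil
\[
A=\begin{pmatrix}B&-b\\ a&0\end{pmatrix}.
\]
Whenever $B(X)$ is invertible, $\ker A(X)\cong\ker f(X)$.
Since $B_0$ is invertible, so is $B(G)$ at every size, and the commutative rank of $A$ is at least $s$.

Let $x_{i_1}\cdots x_{i_\ell}$ be a word with nonzero coefficient in $f$.
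Define $X$ of size $\ell+1$ by letting $X_i$ have entry $1$ at $(j,j+1)$ when $i_j=i$, and $0$ elsewhere.
These matrices are strictly upper triangular, so $f(X)$ is defined, and its $(1,\ell+1)$ entry is that coefficient.
Hence $f(G)\ne0$ at size $\ell+1$.
The kernel of $A(G)$ then has dimension less than $\ell+1$, so it is zero by Lemma~\ref{lem:regular}, applied over the algebraic closure of $F$.
Thus $A$ has noncommutative rank $s+1$.

By Theorem~\ref{thm:main}, $\det A(X)\det B(X)$ is a nonzero polynomial in the entries of a tuple $X$ of size $d$.
As $F$ is infinite, it is nonzero at some $X\in M_d(F)^m$.
\end{proof}

Solving $d<2K\ln K$ for $s$ gives the announced lower bound.

\begin{corollary}
Over a field $F$ of characteristic zero, every algebraic branching program that computes an identity of $M_d(F)$ has size $\Omega(d^2/\log^2d)$.
The implied constant is absolute; in particular, it does not depend on the number of variables.
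\end{corollary}

The entries of $f(X)$ have degree less than $s$ when $f$ has a program of size $s$.
By the Schwartz--Zippel lemma, a single evaluation on matrices of size $O(\sqrt s\log s)$, with entries drawn independently and uniformly from $\{1,\dots,2s\}$, therefore detects a nonzero $f$ with probability at least $1/2$.

\section{Discussion}\label{sec:discussion}

Bogdanov and Wee~\cite{BW} bound the matrix size by the degree, which can be linear in the size of a branching program.
Arvind, Joglekar, Mukhopadhyay and Raja~\cite{AJMR} bound it by the logarithm of the number of monomials, which can also be linear.
Lakhani and Saxena~\cite{LS} obtain a polylogarithmic size for homogeneous circuits of constant depth.
Their bound is much smaller than ours, whereas ours applies to all branching programs.

Lu~\cite{Lu} and OpenAI~\cite{OAI} construct explicit matrix tuples that detect all nonzero branching programs and formulas, respectively, of a given size.
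This gives deterministic tests, with matrices whose size is quadratic in $s$ for a fixed alphabet.
Our matrices are smaller, but they are random.

The linear bound of Derksen and Makam~\cite{DM1} comes from the regularity lemma~\cite{IQS} and the concavity of the ranks of rectangular blow-ups.
Our proof of Lemma~\ref{lem:regular} follows the known ones~\cite{IQS,DM2} in working over a division algebra.
The last assertion of Lemma~\ref{lem:descent} is essentially the argument by which Derksen and Makam~\cite{DM2} show that $\rk_dA$ is eventually increasing: they adjoin a scalar diagonal block.
We also adjoin a row, and study the equations that this row imposes.
Iwamasa~\cite{Iwa} recently proved that every $d\ge\max_{i\ge1}\rank A_i$ is sufficient.
That parameter is incomparable with ours; for a branching program over two letters, it can be linear in the size.

The case $m=1$ of Lemma~\ref{lem:rows} reduces to a theorem of Lawrence, Pfander and Walnut~\cite{LPW} for prime $d$, and of Malikiosis~\cite{Mal} for general $d$.
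The Fourier estimate in Lemma~\ref{lem:uncertainty} applies Tao's uncertainty principle~\cite{Tao} twice; Meshulam~\cite{Mes} gives sharper estimates for general finite abelian groups.

\section{Further work}\label{sec:further}

The logarithm in Theorem~\ref{thm:main} arises only because we take derivatives at prime sizes.
Lemma~\ref{lem:uncertainty} fails at composite sizes, where $\Gamma$ has small subgroups.
A proof of Lemma~\ref{lem:constant} for all sizes would remove the logarithm, and one that avoids Chebotar\"ev's theorem might extend the results to positive characteristic.

We do not know whether the dependence on $k$ is necessary.
Some new idea is needed to remove it, because singularity does not pass to smaller sizes when the nullity is large: there are pencils with $\rk_2A>\rk_3A$~\cite{DM2}.

Finally, the conjecture of Bogdanov and Wee asks for an exponential bound.
Our induction leaves the class of pencils of nullity one, since taking a quotient may increase the nullity.
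The examples of Derksen and Makam show that quadratic size is possible once the nullity is comparable to $d$.
A substantially stronger bound along these lines would have to keep the nullity under tighter control.

\appendix

\section{Routine proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:basic}]
For (i), if $\nu(A)=0$, then $A(X)$ is injective at $X=0$, and hence $A(G)$ is injective.
If $A$ is regular at $d$, then $A(G)$ embeds $T\otimes L^d$ in $AT\otimes L^d$, so $\dim AT\ge\dim T$.

For (ii), let $z\ne0$ lie in $\ker A(G)$.
If $z\in T\otimes L^d$, then $A|T$ is singular at $d$.
Otherwise, the image of $z$ in $(U/T)\otimes L^d$ is a nonzero kernel vector of $(A/T)(G)$.

For (iii), the first inequality is clear.
The preimage $A_0^{-1}(AT)$ has dimension at most $\nu(A)+\dim AT$, and $\nu(A/T)$ is the dimension of its quotient by $T$.

For (iv), the images of $S/T$ under the maps of $A/T$ span $AS/AT$.
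Its surplus is therefore $(\dim AS-\dim AT)-(\dim S-\dim T)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reduce}]
Fix a basis of $N$ that consists of homogeneous vectors, and a basis $z_1,\dots,z_e$ of the subspace that consists of pure vectors.
We use induction on $e$, the case $e=0$ being trivial.

Among the nonzero coordinates of $z_1$, choose one with the largest leading monomial, and call its position the pivot.
Let the basis vector of $N$ at the pivot have degree $\alpha$.
Divide $z_1$ by this coordinate to obtain $z_1'$.
A coordinate of $z_1'$ at a basis vector of degree $\beta$ lies in $\OO\cap L_{\beta-\alpha}$.
Hence the reduction of $z_1'$ lies in $N_\alpha$, and it equals $1$ at the pivot.

For $l\ge2$, subtract from $z_l$ its pivot coordinate times $z_1'$.
The resulting vectors are pure and independent, and they vanish at the pivot.
By induction, their span has a basis of the required kind.
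Its reductions vanish at the pivot, so adding $z_1'$ gives the required basis of the whole subspace.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regular}]
Let $z\in D$ be nonzero.
By Lemma~\ref{lem:reduce}, a scalar multiple of $z$ reduces to a nonzero multiple of some $w_\alpha$, so $z$ is an invertible matrix.
Thus $D$ has no zero divisors.
Being finite-dimensional over $L_0$, it is a division ring.

After choosing bases of $U$ and $W$, we can view $A(G)$ as a matrix over $D$.
Invertible row and column operations over $D$ bring it to the form
$\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$,
with $\kappa_d(A)$ zero columns.
These operations are also invertible over $L$, and each column over $D$ consists of $d$ columns over $L$.
The kernel over $L$ therefore has dimension $d\,\kappa_d(A)$.
\end{proof}

\end{document}
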